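\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[theorem]
\newtheorem{remark}{Remark}[theorem]
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}

\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\tvd}[1]{\left\lVert #1\right\rVert_{tvd}}

\begin{document}

\title{A Short Proof of the One-shot Multiple Access\\ Channel Simulation Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nema, Sreekumar and Berta bounded the one-shot communication cost of simulating a two-sender multiple access channel (MAC) with product inputs and pairwise shared randomness. Their bounds involve the smooth max-information of auxiliary random variables of bounded size. We give a short, self-contained proof of their theorem. In the converse, the auxiliary variable of a sender is the set of inputs that would have produced the same message. There are finitely many such sets, and both the simulated channel and the cost are linear in their weights. The cardinality bound then follows from linear dependence, with no truncation, continuity estimate or differentiation. The resulting outer bound is stronger than the original: it needs no smoothing, and it has error $\eps$ in place of $2\eps$. Achievability is by rejection sampling. The same proof gives the corresponding theorem on universal simulation.
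\end{abstract}

\section{Motivation}

To simulate a noisy channel is to reproduce its input-output statistics with noiseless communication and shared randomness. With one sender and many channel uses, the cost is given by the reverse Shannon theorem of Bennett {\it et al.}~\cite{BSST}. For a single use, Cao {\it et al.}~\cite{CRBT} showed that it is governed by the smooth max-information.

In a MAC, neither sender can sample the output, because each sees only one input. The cost is therefore expressed through auxiliary variables $U_1,U_2$, one generated from each input, from which the receiver produces the output. Kurri {\it et al.}~\cite{KRPP} found the asymptotic region for independent sources. Nema, Sreekumar and Berta~\cite{NSB} proved one-shot inner and outer bounds, with auxiliary alphabets of size at most $|\cX_1||\cX_2||\cY|$ in the outer bound.

Most of the work in \cite{NSB} lies in the converse. It starts from the pair formed by a message and its shared randomness, removes the values at which the message is unlikely, renormalizes, and tracks the resulting error. Since this pair has an infinite alphabet, a continuity bound for the max-information is used to pass to finite alphabets. These are reduced by the perturbation method~\cite{GA,AGN}, through a first-order optimality condition, and the reduction is then carried over to the smoothed quantity.

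This note establishes the following.
\begin{itemize}
\item We prove the main theorem \cite[Theorem~1]{NSB} with its original parameters (Theorem~\ref{thm:main}). No result of \cite{NSB} and no coding theorem is assumed.
\item We show that the channel induced by any protocol has an \emph{exact} description by small auxiliary variables whose \emph{unsmoothed} max-information is at most the rate (Lemma~\ref{lem:converse}). This yields inner and outer bounds of one and the same form (Remark~\ref{rem:sharp}).
\item We obtain the universal version \cite[Theorem~2]{NSB} from the same lemmas (Theorem~\ref{thm:univ}).
\end{itemize}

{\bf Technical contributions:} Once its randomness is fixed, an encoder partitions its input alphabet into cells. We give each subset of the alphabet a weight, namely the probability that it is a cell. The weights of a sender add up to at most the number of messages, and the simulated channel is bilinear in the two weight vectors. Each vector can therefore be thinned out in turn while the channel stays fixed.

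The ingredients have earlier sources. Jain and Klauck~\cite[Theorem~1]{JK} weight the rectangles of a randomized protocol in this way to derive the partition bound. Prabhakaran and Prabhakaran~\cite{PP} read such weights as a channel and identify the logarithm of the total weight with a max-information. That a message set bounds the max-information is also used in \cite{CRBT,NSB}. The thinning step is Carath\'eodory's argument for basic solutions of a linear program~\cite{Sch}. Like the perturbation arguments in \cite{KRPP,NSB}, it rescales the letters of one auxiliary variable at a time. Our contribution is to keep a separate weight vector for each sender and combine these ideas, which makes the whole converse a finite linear problem. The achievability scheme is that of \cite{NSB}, based on rejection sampling~\cite{vN,HJMR,CRBT}; we include its analysis for completeness.

Section~\ref{sec:notation} fixes notation. Section~\ref{sec:fixed} proves the theorem for fixed inputs, Section~\ref{sec:univ} treats universal simulation, and Section~\ref{sec:conclusion} concludes. Two elementary tools are proved in the appendices.

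\section{Notation}\label{sec:notation}

Logarithms are to base $2$, and $[1:t]:=\{1,\dots,\lfloor t\rfloor\}$. The index $j$ ranges over $\{1,2\}$. The alphabets $\cX_1,\cX_2,\cY$ are finite, and
\[
d:=|\cX_1||\cX_2||\cY|.
\]
Auxiliary alphabets are finite or countable. The total variation distance is $\tvd{a-b}:=\frac12\lVert a-b\rVert_1$. It does not increase under a channel, and it is subadditive for product distributions.

When an input distribution is fixed, we assume that it has full support. This loses nothing: letters of probability zero affect neither the error nor the smoothed quantity below, and deleting them only lowers $d$.

\begin{definition}\label{def:Imax}
The max-information of a channel $p(u|x)$ is
\[
I_{\max}(p):=\log\inf\big\{\lambda:\ \text{there is a distribution $r$ with } p(u|x)\le\lambda\, r(u)\text{ for all }x,u\big\}.
\]
For $X\sim q_X$ and $U\sim p(\cdot|X)$, the smooth max-information $I_{\max}^{\eta}(X;U)$ is the infimum of $I_{\max}(\tilde p)$ over the channels $\tilde p$ with $\bE\tvd{\tilde p(\cdot|X)-p(\cdot|X)}\le\eta$. The channel version $I_{\max}^{\eta}(p)$ has $\max_x$ in place of the expectation.
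\end{definition}

These are the quantities used in \cite{NSB}. Taking $\tilde p=p$ shows that both smoothed versions are at most $I_{\max}(p)$.

\section{One-shot cost region for fixed product input MAC simulation}\label{sec:fixed}

\subsection{Task}

Fix a MAC $q(y|x_1,x_2)$ and inputs $(X_1,X_2)\sim q_{X_1}\times q_{X_2}$. The error of another MAC $W$ is
\[
\Delta(W):=\bE\tvd{W(\cdot|X_1,X_2)-q(\cdot|X_1,X_2)},
\]
which equals the distance between the two joint distributions of $(X_1,X_2,Y)$.

\begin{definition}[Simulation protocol]\label{def:protocol}
A protocol of rates $(R_1,R_2)$ uses random variables $S_1,S_2$ on arbitrary spaces, independent of each other and of the inputs. Sender $j$ sends $M_j=\cE_j(x_j,S_j)\in[1:2^{R_j}]$, and the receiver outputs $Y=\cD(M_1,S_1,M_2,S_2)$. The protocol \emph{induces} the MAC $W$, where $W(\cdot|x_1,x_2)$ is the law of $Y$ on inputs $x_1,x_2$. The cost region $\cR(\eps)$ is the closure of the set of rates of protocols with $\Delta(W)\le\eps$.
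\end{definition}

Randomized encoders and decoders are covered: append the private coins of sender $j$ to $S_j$, and those of the receiver to $S_1$.

A \emph{decomposition} is a triple $p=(p_1,p_2,D)$ of channels $p_j(u_j|x_j)$ and $D(y|u_1,u_2)$. It defines auxiliary variables $U_j\sim p_j(\cdot|X_j)$ on alphabets $\cU_j$, and the MAC
\[
W_p(y|x_1,x_2):=\sum_{u_1,u_2}p_1(u_1|x_1)\,p_2(u_2|x_2)\,D(y|u_1,u_2).
\]

\begin{definition}[Inner and outer regions]\label{def:regions}
The region $\cR_{inner}(\eps_1,\eps_2,\delta)$ is the closure of the set of $(R_1,R_2)$ such that some decomposition satisfies
\[
\Delta(W_p)=0,\qquad R_j\ge I_{\max}^{\eps_j-\delta}(X_j;U_j)+\log\log\frac1\delta .
\]
The region $\cR_{outer}(\eps_1,\eps_2,\eps)$ is the closure of the set of $(R_1,R_2)$ such that some decomposition satisfies
\[
\Delta(W_p)\le2\eps,\qquad |\cU_j|\le d,\qquad R_j\ge I_{\max}^{\eps_j}(X_j;U_j).
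\]
\end{definition}

\begin{theorem}[{\cite[Theorem~1]{NSB}}]\label{thm:main}
If $\eps\in(0,1)$ and $0<\delta<\eps_j\le\eps/2$ for $j=1,2$, then
\[
\cR_{inner}(\eps_1,\eps_2,\delta)\subseteq\cR(\eps)\subseteq\cR_{outer}(\eps_1,\eps_2,\eps).
\]
\end{theorem}

The first inclusion will follow from Lemma~\ref{lem:direct} and the second from Lemma~\ref{lem:converse}. Neither lemma refers to the input distribution.

\subsection{Achievability}

We use rejection sampling in the following form, proved in Appendix~\ref{app:rejection}.

\begin{fact}\label{fact:rejection}
Let $\tilde p$ be a channel, $0<\delta\le\frac12$, and $R>I_{\max}(\tilde p)+\log\log\frac1\delta$. With shared randomness and one message in $[1:2^R]$, a sender holding any $x$ can give the receiver a sample whose law is within distance $\delta$ of $\tilde p(\cdot|x)$.
\end{fact}

\begin{lemma}\label{lem:direct}
Let $p$ be a decomposition, let $\tilde p_j$ be channels from $\cX_j$ to $\cU_j$, and let $0<\delta\le\frac12$. If $R_j>I_{\max}(\tilde p_j)+\log\log\frac1\delta$, then some protocol of rates $(R_1,R_2)$ induces a MAC $W$ such that, for all $x_1,x_2$,
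\begin{equation}\label{eq:pointwise}
\tvd{W(\cdot|x_1,x_2)-W_p(\cdot|x_1,x_2)}\le\sum_{j=1}^2\Big(\delta+\tvd{\tilde p_j(\cdot|x_j)-p_j(\cdot|x_j)}\Big).
\end{equation}
\end{lemma}

\begin{IEEEproof}
Sender $j$ applies Fact~\ref{fact:rejection} to $\tilde p_j$, and the receiver feeds the two samples into $D$. For fixed inputs the samples are independent. By the triangle inequality, the distance of the $j$th sample from $p_j(\cdot|x_j)$ is at most the $j$th summand in \eqref{eq:pointwise}. These two distances add, and applying $D$ does not increase the result.
\end{IEEEproof}

\begin{IEEEproof}[Proof of the first inclusion]
Let $\Delta(W_p)=0$. Since $\cR(\eps)$ is closed, it suffices to treat rates $R_j>I_{\max}^{\eps_j-\delta}(X_j;U_j)+\log\log\frac1\delta$. By Definition~\ref{def:Imax}, there are channels $\tilde p_j$ at average distance at most $\eps_j-\delta$ from $p_j$ that meet the rate condition of Lemma~\ref{lem:direct}. Also $\delta<\eps/2<\frac12$. Averaging \eqref{eq:pointwise} gives $\Delta(W)\le\eps_1+\eps_2\le\eps$.
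\end{IEEEproof}

\subsection{Converse}

\begin{lemma}\label{lem:converse}
If a protocol of rates $(R_1,R_2)$ induces $W$, then there is a decomposition $p$ with
\[
W_p=W,\qquad |\cU_j|\le d,\qquad I_{\max}(p_j)\le R_j .
\]
\end{lemma}

The cardinality bound comes from the following statement of linear algebra, proved in Appendix~\ref{app:cardinality}.

\begin{lemma}\label{lem:thin}
Let $(v_A)$ be a finite family of vectors in $\mathbb{R}^d$, with weights $w(A)\ge0$. There are weights $w'(A)\ge0$, at most $d$ of them nonzero, such that
\[
\sum_A w'(A)\,v_A=\sum_A w(A)\,v_A\qquad\text{and}\qquad\sum_A w'(A)\le\sum_A w(A).
\]
\end{lemma}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:converse}]
\emph{Weights.} Call the nonempty preimages of messages under $\cE_j(\cdot,S_j)$ the \emph{cells} of sender $j$. They form a random partition of $\cX_j$ into at most $2^{R_j}$ parts. For nonempty $A\subseteq\cX_j$, let $G_j(A)$ be the event that $A$ is a cell, and put $w_j(A):=\Pr[G_j(A)]$. Every input lies in exactly one cell, and $\sum_A w_j(A)$ is the expected number of cells. Hence
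\begin{equation}\label{eq:weights}
\sum_{A\ni x}w_j(A)=1\quad\text{for all }x\in\cX_j,\qquad\qquad\sum_A w_j(A)\le2^{R_j}.
\end{equation}

The event $G_1(A)\cap G_2(B)$ has probability $w_1(A)w_2(B)$, because $S_1$ and $S_2$ are independent. On this event, all input pairs in $A\times B$ produce the same messages and therefore the same output. Let $D(\cdot|A,B)$ be the conditional law of this output, or any distribution on $\cY$ if the event has probability zero. For fixed $x_1,x_2$, exactly one of the events with $A\ni x_1$ and $B\ni x_2$ occurs. Thus
\begin{equation}\label{eq:bilinear}
W(y|x_1,x_2)=\sum_{A\ni x_1}\ \sum_{B\ni x_2}w_1(A)\,w_2(B)\,D(y|A,B).
\end{equation}

\emph{Thinning.} With $w_2$ and $D$ held fixed, \eqref{eq:bilinear} reads $W=\sum_A w_1(A)\,v_A$, where $v_A\in\mathbb{R}^d$ has entries
\[
v_A(x_1,x_2,y):=\mathbf{1}\{x_1\in A\}\sum_{B\ni x_2}w_2(B)\,D(y|A,B).
\]
By Lemma~\ref{lem:thin}, we may replace $w_1$ by weights with at most $d$ nonzero entries, preserving \eqref{eq:bilinear} and the inequality in \eqref{eq:weights}. The equality in \eqref{eq:weights} is preserved too, as summing \eqref{eq:bilinear} over $y$ shows. Now hold the new $w_1$ fixed and do the same for $w_2$.

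\emph{Auxiliary variables.} Put
\[
\cU_j:=\{A:w_j(A)>0\},\qquad p_j(A|x):=w_j(A)\,\mathbf{1}\{x\in A\}.
\]
Then $|\cU_j|\le d$, each $p_j$ is a channel by \eqref{eq:weights}, and $p=(p_1,p_2,D)$ satisfies $W_p=W$ by \eqref{eq:bilinear}. Finally, the distribution $r_j:=w_j/\sum_A w_j(A)$ satisfies
\[
p_j(A|x)\le w_j(A)\le2^{R_j}\,r_j(A),
\]
so $I_{\max}(p_j)\le R_j$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of the second inclusion]
Apply Lemma~\ref{lem:converse} to a protocol with $\Delta(W)\le\eps$. The decomposition has $\Delta(W_p)\le\eps\le2\eps$, $|\cU_j|\le d$, and $I_{\max}^{\eps_j}(X_j;U_j)\le I_{\max}(p_j)\le R_j$. So the rates lie in $\cR_{outer}(\eps_1,\eps_2,\eps)$, which is closed. This completes the proof of Theorem~\ref{thm:main}.
\end{IEEEproof}

\begin{remark}\label{rem:sharp}
The lemmas give more than Theorem~\ref{thm:main}. Let $\cC(\eta)$ be the closure of the set of $(R_1,R_2)$ with $R_j\ge I_{\max}(p_j)$ for some decomposition having $\Delta(W_p)\le\eta$ and $|\cU_j|\le d$. Let $0<\delta\le\eps/2<\frac12$ and $\ell:=\log\log\frac1\delta$. Lemma~\ref{lem:direct} with $\tilde p_j=p_j$ and Lemma~\ref{lem:converse} show that
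\[
\cC(\eps-2\delta)+(\ell,\ell)\ \subseteq\ \cR(\eps)\ \subseteq\ \cC(\eps).
\]
Here a single family of regions appears on both sides, and nothing is smoothed. Since the auxiliary letters in the converse are nonempty subsets of $\cX_j$, one may also require $|\cU_j|\le2^{|\cX_j|}-1$.
\end{remark}

\section{Universal MAC simulation}\label{sec:univ}

A universal protocol must be accurate on every input pair, so its error is
\[
\Delta_{\bU}(W):=\max_{x_1,x_2}\tvd{W(\cdot|x_1,x_2)-q(\cdot|x_1,x_2)}.
\]
Define $\cR_{\bU}$, $\cR_{\bU}^{inner}$ and $\cR_{\bU}^{outer}$ as in Definitions~\ref{def:protocol} and~\ref{def:regions}, with $\Delta_{\bU}$ in place of $\Delta$ and $I_{\max}^{\eta}(p_j)$ in place of $I_{\max}^{\eta}(X_j;U_j)$.

\begin{theorem}[{\cite[Theorem~2]{NSB}}]\label{thm:univ}
For $\eps,\eps_1,\eps_2,\delta$ as in Theorem~\ref{thm:main},
\[
\cR_{\bU}^{inner}(\eps_1,\eps_2,\delta)\subseteq\cR_{\bU}(\eps)\subseteq\cR_{\bU}^{outer}(\eps_1,\eps_2,\eps).
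\]
\end{theorem}

\begin{IEEEproof}
For the first inclusion, let $W_p=q$ and $R_j>I_{\max}^{\eps_j-\delta}(p_j)+\log\log\frac1\delta$. There are channels $\tilde p_j$, within distance $\eps_j-\delta$ of $p_j$ on every input, that meet the rate condition of Lemma~\ref{lem:direct}. Then \eqref{eq:pointwise} gives $\Delta_{\bU}(W)\le\eps_1+\eps_2\le\eps$. For the second, Lemma~\ref{lem:converse} gives a decomposition with $\Delta_{\bU}(W_p)=\Delta_{\bU}(W)\le\eps$, $|\cU_j|\le d$ and $I_{\max}^{\eps_j}(p_j)\le R_j$. Take closures in both cases.
\end{IEEEproof}

\section{Conclusion}\label{sec:conclusion}

Both classical one-shot theorems of \cite{NSB} follow from rejection sampling and the bilinear identity \eqref{eq:bilinear}. With $k$ senders the identity is multilinear, and the same proof gives auxiliary alphabets of size at most $|\cY|\prod_{i=1}^k|\cX_i|$. We have not treated the asymptotic expansions or the quantum-to-classical results of \cite{NSB}, which are separate statements.

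The product form of \eqref{eq:bilinear} depends on the independence of $S_1$ and $S_2$. It can fail when the senders also share randomness with each other, a resource that can lower the asymptotic cost~\cite{KRPP}. It would be interesting to find a comparably simple description of the one-shot region in that model.

\appendices

\section{Rejection sampling}\label{app:rejection}

\begin{IEEEproof}[Proof of Fact~\ref{fact:rejection}]
Put $L:=\log\frac1\delta\ge1$ and $\lambda:=2^R/L$. Since $\log\lambda>I_{\max}(\tilde p)$, there is a distribution $r$ with $\tilde p(u|x)\le\lambda r(u)$ for all $x,u$. Summing over $u$ gives $\lambda\ge1$, so $N:=\lfloor2^R\rfloor=\lfloor\lambda L\rfloor\ge1$.

The parties share independent samples $Z_1,\dots,Z_N$ from $r$. The sender accepts each $Z_i$ independently with probability $\tilde p(Z_i|x)/(\lambda r(Z_i))$. It sends the first accepted index, or the index $1$ if there is none, and the receiver outputs the sample with that index.

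A given trial is accepted with value $u$ with probability $\tilde p(u|x)/\lambda$. So each trial is accepted with probability $1/\lambda$, and conditioned on some acceptance the output has law exactly $\tilde p(\cdot|x)$. The distance from $\tilde p(\cdot|x)$ is therefore at most the probability of no acceptance, which is
\[
\Big(1-\frac1\lambda\Big)^{N}\le\Big(1-\frac{L}{N+1}\Big)^{N}\le\Big(1-\frac1{N+1}\Big)^{LN}=\Big(1+\frac1N\Big)^{-NL}\le2^{-L}=\delta .
\]
The first inequality uses $\lambda L<N+1$. The other two are Bernoulli's inequality, with exponents $L$ and $N$.
\end{IEEEproof}

\section{Cardinality bounds}\label{app:cardinality}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:thin}]
Suppose that more than $d$ weights are positive. The corresponding vectors are linearly dependent, so $\sum_A h(A)\,v_A=0$ for some $h\ne0$ that vanishes wherever $w$ does. Changing the sign of $h$ if necessary, assume $\sum_A h(A)\ge0$. Then $h$ has a positive entry, and we set
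\[
t:=\min_{A:\,h(A)>0}\frac{w(A)}{h(A)} .
\]
The weights $w-th$ are nonnegative and represent the same vector as $w$. Their sum is no larger, and they have fewer nonzero entries. Repeat until at most $d$ nonzero entries remain.
\end{IEEEproof}

\end{document}
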